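\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\Var{\mathrm{Var}\,}
\def\cZ{\mathcal{Z}}
\def\cR{\mathcal{R}}
\def\noi{\noindent}

\begin{document}

\title{Limit distribution of the face numbers of the typical\\ Poisson--Voronoi cell in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $N_k$ of faces of codimension $k$ of the typical Poisson--Voronoi cell in $\R^d$, as $d\to\infty$. Uniformly in $1\le k\le d$, we prove that $N_k$ is concentrated around its mean and asymptotically normal, and we find an asymptotic equivalent of $\Var N_k/(\E N_k)^2$, with exponential factor $(16/27)^{d/2}$. On the scale of its fluctuations, $N_k$ is an affine function of the volume of the cell, with an explicit slope. In particular, Lewis' empirical law relating the size of a cell to its number of neighbours becomes exact in high dimension.
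\end{abstract}

{\small
\noi{\it Keywords:} Poisson--Voronoi tessellation, typical cell, face numbers, high dimension, Lewis' law, Poisson chaos, central limit theorem.

\noi{\it 2020 Mathematics Subject Classification:} Primary, 60D05, 60F05; secondary, 52A22, 60G55.
}

\section{Introduction}

The Poisson--Voronoi tessellation is the standard model of a random cellular structure \cite{Mol,SW}. Let $\mu$ be the Lebesgue measure on $\R^d$, scaled so that a ball of radius $r$ has measure $r^d$, and let $\eta$ be a Poisson process with intensity $\mu$. Write $B_c$ for the open ball with centre $c$ and radius $|c|$. The {\it typical cell} is the Voronoi cell of a point added at the origin,
\begin{equation}\label{cell}
\cZ:=\{c\in\R^d:\ \eta(B_c)=0\}.
\end{equation}
It is a.s.\ a simple polytope. Its basic characteristics are the {\it volume} $V:=\mu(\cZ)$, which has mean $1$, and the {\it face numbers}
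$$
N_k:=\mbox{number of faces of $\cZ$ of dimension }d-k,\qquad 1\le k\le d .
$$
Thus $N_d$ counts vertices, while $N_1$ counts neighbouring cells and is the typical degree in the Poisson--Delaunay graph.

The means $\E N_k$ are well understood. The case $k=d$ is classical \cite{Mol}, growth rates in high dimension were obtained in \cite{HHRT}, and Kabluchko \cite{Kab} gave exact formulas for all $k$. For the volume, Alishahi and Sharifitabar \cite{AS} proved that $\Var V$ has order $d^{-1/2}(16/27)^{d/2}$. Much less is known about the distribution of the face numbers. The closest result is due to Irlbeck, Kabluchko and M\"uller \cite{IKM}: for fixed $k$, with probability tending to one,
\begin{equation}\label{ikm}
N_k=\big((k+1)^{(k+1)/2}k^{-k/2}+o(1)\big)^d .
\end{equation}
This locates $N_k$ up to a factor $\e^{o(d)}$. To our knowledge, the order of the variance, the limit distribution, and even the convergence $N_1/\E N_1\to1$ have remained open.

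A related question concerns the joint law of $N_1$ and $V$. {\it Lewis' law} \cite{Lew} is the empirical statement that the mean size of a cell is an affine function of its number of neighbours. For the planar Poisson--Voronoi tessellation it is only an approximation, although linear growth does hold for very rare cells with many sides \cite{Hil}.

Theorem \ref{thm} answers these questions as $d\to\infty$, for all $k$ at once. For the number of neighbours it gives
\begin{equation}\label{lewis1}
\frac{N_1}{\E N_1}-1=\frac{4}{\sqrt{\pi d}}\,(V-1)+\varepsilon_d,\qquad
\frac{\Var N_1}{(\E N_1)^2}\sim 3\sqrt{\frac6\pi}\;d^{-3/2}\Big(\frac{16}{27}\Big)^{d/2},
\end{equation}
where $\varepsilon_d$ is negligible in $L^2$ compared with the left-hand side, and $N_1$ is asymptotically normal.

The proof shows that $N_k$ is dominated by the linear term of its Poisson chaos expansion. For the volume of a Boolean set with long-range dependence, such a reduction is obtained in \cite{BDS} by bounding the remaining covariance with the square of an overlap. That bound applies directly to $V$. The face numbers need more work, because the Poisson points both create and destroy faces, and for most $k$ these two effects partly cancel. We bound the nonlinear part geometrically, and we identify the linear part through an exact formula for its Mellin transform.

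Section \ref{sec:main} states the results and reduces them to two propositions. The first, on the nonlinear part, is proved in Section \ref{sec:nonlin}. The second, on the linear part, is proved in Section \ref{sec:lin}.

\smallskip

{\it Notation.} The dimension $d$ is large. Positive constants $C$ and $c$ may change from line to line and do not depend on $d$ or $k$; all $O(\cdot)$ and $o(\cdot)$ terms are uniform in $k$. (Inside $B_c$ and $|c|$, the letter $c$ is a point.) We write $x\asymp y$ if $cy\le x\le Cy$, $\I$ for an indicator, $\mathrm B(\cdot,\cdot)$ for the Beta function, and $\|\cdot\|_p$ for the norm of $L^p(\mu)$.

\section{Scaling limits for the face numbers}\label{sec:main}

The function $\kappa(\vartheta):=\int_0^\infty t\,\e^{-t^2/2-\vartheta t}\d t$ is a decreasing bijection from $[0,\infty)$ onto $(0,1]$. Define $\lambda$ on $[0,1]$ by
\begin{equation}\label{lambda}
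\lambda(\kappa(\vartheta)):=\frac{\kappa(\vartheta/\sqrt2)}{\kappa(\vartheta)}-\frac{\e^{-\vartheta^2/4}}{\sqrt2},\qquad \lambda(0):=2 .
\end{equation}
Since $\kappa(\vartheta)\sim\vartheta^{-2}$ at infinity, $\lambda$ is continuous. Also $\lambda\ge\lambda(1)=1-1/\sqrt2$. Set
$$
a_{k,d}:=\frac{2k\,\lambda(k/d)}{\sqrt{\pi d}},\qquad
\sigma_d^2:=\frac38\sqrt{\frac{3\pi}{2d}}\,\Big(\frac{16}{27}\Big)^{d/2}.
$$

\begin{theorem}\label{thm}
As $d\to\infty$,
\begin{equation}\label{main}
\max_{1\le k\le d}\ \E\Big(\frac{N_k/\E N_k-1}{a_{k,d}\,\sigma_d}-\frac{V-1}{\sigma_d}\Big)^2\ \longrightarrow\ 0 .
\end{equation}
Moreover, for every sequence $k=k_d\in\{1,\dots,d\}$,
\begin{equation}\label{clt}
\Var N_k\sim a_{k,d}^2\,\sigma_d^2\,(\E N_k)^2
\qquad\mbox{and}\qquad
\frac{N_k-\E N_k}{\sqrt{\Var N_k}}\ \stackrel{\rm d}{\longrightarrow}\ N(0,1).
\end{equation}
\end{theorem}

\begin{remark}
The fluctuations are far larger than Poissonian ones. For instance, $\E N_1=2^{d+o(d)}$, whereas $\Var N_1=(256/27)^{d/2+o(d)}\approx3.08^{d}$.
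\end{remark}

Chebyshev's inequality and a union bound over $k$ give the following strengthening of \eqref{ikm}.

\begin{corollary}
If $0.77\le q<1$, then $\P\big(\max_{1\le k\le d}|N_k/\E N_k-1|>q^{d/2}\big)\to0$.
\end{corollary}

Conditional expectation is a contraction in $L^2$, so \eqref{main} and Lemma \ref{lem:vol} below also give Lewis' law.

\begin{corollary}
The correlation of any two of $V,N_1,\dots,N_d$ tends to $1$, uniformly in the pair. Furthermore,
$$
\E(V\mid N_k)=1+\frac{1}{a_{k,d}}\Big(\frac{N_k}{\E N_k}-1\Big)+\varepsilon_{k,d},\qquad \max_k\E\varepsilon_{k,d}^2=o(\Var V).
$$
Here $a_{k,d}\sim4k/\sqrt{\pi d}$ for $k=o(d)$, and $a_{d,d}=(2-\sqrt2)\sqrt{d/\pi}$.
\end{corollary}

\subsection{Reduction to the first chaos}

For a square integrable $F=F(\eta)$, put $D_xF:=F(\eta+\delta_x)-F(\eta)$ and $G_F(x):=\E D_xF$. By the chaos expansion \cite[Chapter 18]{LP}, $G_F\in L^2(\mu)$ and
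\begin{equation}\label{chaos}
F-\E F=I(G_F)+\cR(F),\qquad
\E\cR(F)^2\le\frac12\iint\E(D_xD_{x'}F)^2\mu(\d x)\mu(\d x').
\end{equation}
Here $I(G)=\int G\,\d(\eta-\mu)$ has variance $\|G\|_2^2$, and $\cR$ is the orthogonal projection on the chaoses of order at least two.

\begin{proposition}\label{prop1}
$\E\cR(N_k)^2\le\e^{-cd}(16/27)^{d/2}(\E N_k)^2$ for $1\le k\le d$.
\end{proposition}

\begin{proposition}\label{prop2}
$\|G_{N_k}/\E N_k-a_{k,d}\,G_V\|_2=o(a_{k,d}\,\sigma_d)$, uniformly in $1\le k\le d$.
\end{proposition}

We also need the corresponding facts for the volume, which are much easier. The order of $\Var V$ is that of \cite{AS}.

\begin{lemma}\label{lem:vol}
We have $\|G_V\|_2\sim\sigma_d$, $\E\cR(V)^2\le d^C(27/64)^{d/2}$, and $I(G_V)/\sigma_d\stackrel{\rm d}{\to}N(0,1)$.
\end{lemma}

\noi{\bf Proof of Theorem \ref{thm}.} Apply \eqref{chaos} to $N_k$ and $V$. Since $a_{k,d}\ge c/\sqrt d$, both remainders are negligible, and \eqref{main} follows from Proposition \ref{prop2}. Then \eqref{clt} follows from Lemma \ref{lem:vol}. \hfill$\Box$

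\subsection{The volume}

Let $c,c'$ form an angle $\psi$. Then $B_c\cap B_{c'}\subset B_{tc+(1-t)c'}$ for $0\le t\le1$. The choice $t=|c'|/(|c|+|c'|)$ gives
\begin{equation}\label{overlap}
\mu(B_c\cap B_{c'})\le(|c||c'|)^{d/2}\cos^d(\psi/2).
\end{equation}
The angle between two independent uniform directions has density at most $\sqrt d\,\sin^{d-2}\psi$.

For a radial function $G$, let $\widehat G(\gamma):=\int G(x)|x|^{\gamma-d}\mu(\d x)$. Plancherel's identity in the variable $\log|x|$ reads
\begin{equation}\label{planch}
\|G\|_2^2=\frac1{2\pi d}\int_\R|\widehat G(d/2+\i y)|^2\d y .
\end{equation}
In polar coordinates, $\int_{B_c}|x|^{\gamma-d}\mu(\d x)=b(\gamma)|c|^\gamma$, where
$$
b(\gamma):=\frac{d\,2^{\gamma-1}\,\Gamma(d/2)\,\Gamma((\gamma+1)/2)}{\gamma\sqrt\pi\,\Gamma((d+\gamma)/2)} .
$$
Stirling's formula gives $b_0:=b(d/2)\sim\sqrt3\,(16/27)^{d/4}$. The identity $|\Gamma(x+\i y)/\Gamma(x)|^2=\prod_{n\ge0}(1+y^2/(x+n)^2)^{-1}$ gives
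\begin{equation}\label{bdecay}
\frac{|b(d/2+\i y)|^2}{b_0^2}\le\Big(1+\frac{4y^2}{9d^2}\Big)^{2-d/2},\qquad
\frac{|b(d/2+\i t\sqrt d)|^2}{b_0^2}\to\e^{-2t^2/3}\quad(t\in\R).
\end{equation}

\noi{\bf Proof of Lemma \ref{lem:vol}.} By \eqref{cell}, $G_V(x)=-\int\I(x\in B_c)\,\e^{-|c|^d}\mu(\d c)$, so
\begin{equation}\label{GV}
\widehat G_V(\gamma)=-b(\gamma)\,\Gamma(1+\gamma/d).
\end{equation}
By \eqref{planch}, \eqref{bdecay} and dominated convergence, $\|G_V\|_2^2\sim(2\pi d)^{-1}\Gamma(3/2)^2b_0^2\sqrt{3\pi d/2}\sim\sigma_d^2$.

Write $u=|c|^d$, $u'=|c'|^d$ and $w=\mu(B_c\cap B_{c'})\le(u+u')/2$. Then
$$
\E\cR(V)^2=\iint\e^{-u-u'}(\e^w-1-w)\,\mu(\d c)\mu(\d c')\le\iint\e^{-(u+u')/2}w^2\,\mu(\d c)\mu(\d c').
$$
Now use \eqref{overlap} and $\max_\psi\sin\psi\cos^2(\psi/2)=(27/64)^{1/2}$.

Finally, for given $x$ and $|c|$, the proportion of directions of $c$ with $x\in B_c$ is at most $(1-|x|^2/4|c|^2)_+^{(d-1)/2}$. Minkowski's inequality yields
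$$
\|G_V\|_3^3\le Cd\,2^d\,\mathrm B\big(d/2,(3d-1)/2\big)\le d^C(27/64)^{d/2}.
$$
This is $o(\sigma_d^3)$, because $27/64<(16/27)^{3/2}$. The log-characteristic function of $I(G_V)/\|G_V\|_2$ is $-t^2/2+O(|t|^3\|G_V\|_3^3/\|G_V\|_2^3)$, which proves the last claim. \hfill$\Box$

\section{The nonlinear part}\label{sec:nonlin}

From now on $N:=N_k$. For a set $T$ of at most $d$ linearly independent points, let $c_T\in\mathrm{lin}\,T$ be the circumcentre of $T\cup\{0\}$, and let $r_T:=|c_T|$. The centres of the spheres through $T\cup\{0\}$ form the flat $L_T:=c_T+T^\perp$. Put
$$
F_T:=\{c\in L_T:\ \eta(B_c)=0\},\qquad\mbox{so that}\qquad N=\sum_{T\subset\eta,\ |T|=k}\I(F_T\ne\emptyset)\quad\mbox{a.s.}
$$
We integrate over $j$-sets with respect to $\mu^j/j!$. Let $M_j$ be the measure of the $j$-sets with $r_T\le1$. By scaling, those with $r_T^d\le u$ have measure $M_ju^j$. Note that $M_1=2^d$.

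\subsection{Circumradii of random simplices}

\begin{lemma}\label{lem:p}
For a fixed $k$-set $T$, we have $\P(F_T\neq\emptyset)=p(r_T^d)$, where $p$ is nonincreasing and $\e^{-u}\le p(u)\le3^d\e^{-u/3}$. Consequently,
\begin{equation}\label{EN}
\E N=kM_k\int_0^\infty u^{k-1}p(u)\,\d u\ \ge\ k!\,M_k .
\end{equation}
\end{lemma}

\noi{\bf Proof.} Up to a rigid motion, the family $(B_c)_{c\in L_T}$ depends only on $r_T$. Enlarging $T$ is equivalent to increasing the intensity, so $p$ is nonincreasing. The lower bound is the probability that $c_T\in F_T$.

If $c\in F_T$, every point $x$ of $\eta$ in $B_{c_T}$ satisfies $\langle x,c-c_T\rangle<0$. The projections of these points on $T^\perp$ are independent and symmetric. By Wendel's formula \cite{Wen}, $n\ge1$ such points lie in an open linear half-space with probability $\P(\mathrm{Bin}(n-1,1/2)<d-k)\le3^d(2/3)^n$. Averaging over the Poisson number $n$ gives the upper bound. Formula \eqref{EN} is Mecke's formula. \hfill$\Box$

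\medskip

For an ordered tuple $(x_1,\dots,x_k)$, write $r_j:=r_{\{x_1,\dots,x_j\}}$ and $\tau_j:=r_{j+1}/r_j\ge1$. The next lemma rests on changes of variables of Blaschke--Petkantschin type, see \cite[Chapter 7]{SW} and \cite{ENR}.

\begin{lemma}\label{lem:radii}
(i) Under $\mu^k/k!$, the image measure of $(r_k^d,\tau_1,\dots,\tau_{k-1})$ is the product of $kM_ku^{k-1}\d u$ and of probability laws for the $\tau_j$ that do not depend on $k$.

\noi(ii) For independent $\tau_j$ with these laws, let $Q_{j,k}:=(\tau_j\cdots\tau_{k-1})^{-1}$, with $Q_{k,k}=1$. For $j<d$, the density of $Q_{j,d}^2$ is within a factor $d^{C}$ of the $\mathrm{Beta}(jd/2,(d-j)/2)$ density. Moreover,
\begin{equation}\label{Mj}
j!\,M_j=d^{O(1)}(2\pi d)^{j/2}\big/\,\mathrm B\big(jd/2,(d-j)/2\big),
\end{equation}
where the Beta factor is omitted if $j=d$.
\end{lemma}

\noi{\bf Proof.} (i) Given $J=\{x_1,\dots,x_j\}$, let $\Pi$ be the projection on $J^\perp$. Then
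$$
r_{j+1}^2=r_j^2+\big(|x_{j+1}-c_J|^2-r_j^2\big)^2/(4|\Pi x_{j+1}|^2).
$$
So the image of $\mu(\d x_{j+1})$ under $\tau_j$ is $r_j^d\,m_j(\d\tau)$, where $m_j$ depends only on $j$ and $d$. Substituting $r_j=r_k/(\tau_j\cdots\tau_{k-1})$ gives a product measure in which $\tau_j$ has law proportional to $\tau^{-(j+1)d}m_j(\d\tau)$.

(ii) Fix $J$ and put $m=d-j$. Write the remaining points as $x_i=c+re_i$, where $c\in L_J$ is the circumcentre, $r=|c|$ and $|e_i|=1$. The Jacobian is $r^{(d-1)m}|\det(\Pi x_i/r)|$. Hence the image of $\mu^m$ under $c$ has Lebesgue density $d^mr^{(d-1)m}\Delta(|c-c_J|/r)$ on $L_J$, where
$$
\Delta(a):=\E|\det(\Pi e_i+ae)_{i\le m}|,
$$
the $e_i$ are independent and uniform on the sphere, and $e\in J^\perp$ is a unit vector.

By convexity and symmetry, $\Delta(a)\ge\Delta(0)$. Replacing one column $\Pi e_i$ by $e$ multiplies the mean absolute determinant by at most $C\sqrt d$. So multilinearity gives $\Delta(a)\le Cd^{3/2}\Delta(0)$ for $a\le1$. Comparison with a Gaussian matrix gives $\Delta(0)=\prod_{i\le m}(\E\chi_i/\E\chi_d)$, where $\chi_i$ is the norm of a standard Gaussian vector in $\R^i$.

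Now substitute $r_j=r\sqrt t$ and $|c-c_J|=r\sqrt{1-t}$. The density of $t$ is proportional to $t^{jd/2-1}(1-t)^{m/2-1}\Delta(\sqrt{1-t})$, which is the first claim. Integrating over $t$ and $r\le1$ gives
$$
d!\,M_d=d^{O(1)}\,j!\,M_j\,(2\pi d)^{m/2}\,\mathrm B(jd/2,m/2).
$$
The case $j=1$ shows that $d!M_d=d^{O(1)}(2\pi d)^{d/2}$, and \eqref{Mj} follows. \hfill$\Box$

\medskip

Let $\int_{(j)}$ denote integration over pairs $(T,T')$ of $k$-sets with $|T\cap T'|=j$, with respect to $\mu^{2k-j}/(j!\,(k-j)!^2)$. Write $J=T\cap T'$. For $j\ge1$ and a nonnegative function $\Phi(T,J)=f(r_T^d)\,g(r_J/r_T)$, put
$$
[\Phi]_j^2:=\int_{(j)}\Phi(T,J)\,\Phi(T',J).
$$
This is the squared $L^2$ norm, in the variable $J$, of the integral of $\Phi$ over $T\setminus J$. Hence mixed products are bounded by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:pairs}
For $1\le j\le k$ and $Q=Q_{j,k}$,
\begin{equation}\label{pairs}
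[\Phi]_j\le k\binom kj M_j^{-1/2}\,\E\big[Q^{-jd/2}g(Q)\big]\,S_j(f),\qquad S_j(f):=M_k\Big(\int_0^\infty u^{2k-j-1}f(u)^2\d u\Big)^{1/2}.
\end{equation}
Further, $\Theta_j:=M_j^{-1}(\E Q^{-jd/2})^2$ satisfies $\Theta_j\le C^d\,j!\,j^{-d/2}$, and for fixed $j$,
\begin{equation}\label{Theta}
\Theta_j\le\e^{o(d)}\beta_j^{d/2},\qquad\beta_j:=\frac{4(j+1)^{j+1}}{(j+2)^{j+2}} .
\end{equation}
The sequence $\beta_j$ decreases, with $\beta_1=16/27$ and $\beta_2=27/64$.
\end{lemma}

\noi{\bf Proof.} Let $n(s)$ be the integral of $\Phi$ over $T\setminus J$ when $r_J=s$. By Lemma \ref{lem:radii}(i),
$$
jM_js^{jd}n(s)=\binom kj\,kM_k\,\E\big[(s/Q)^{kd}f((s/Q)^d)\,g(Q)\big].
$$
Also $[\Phi]_j^2=jdM_j\int n(s)^2s^{jd-1}\d s$. Minkowski's inequality gives \eqref{pairs}.

Since $Q_{j,k}\ge Q_{j,d}$, Lemma \ref{lem:radii}(ii) gives, with $m=d-j$,
$$
\Theta_j\le d^C\,j!\,(2\pi d)^{-j/2}\,\mathrm B(jd/4,m/2)^2\big/\,\mathrm B(jd/2,m/2).
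$$
The ratio of the two Beta values is at most $C^d$, and $\mathrm B(jd/4,m/2)\le C^dj^{-m/2}$. This proves the first bound. For fixed $j$, Stirling's formula gives \eqref{Theta}. \hfill$\Box$

\medskip

We shall use \eqref{pairs} with four choices of $f$. By Lemma \ref{lem:p},
\begin{equation}\label{weights}
\frac{S_j(f)}{\E N}\le
\begin{cases}
d^{3k}&\mbox{if }f(u)=\I(u\le d^3),\\
3d&\mbox{if }f=p,\\
C^dk^{-j/2}&\mbox{if }f=\sqrt p,\\
s^{kd/2}&\mbox{if }f(u)\le\I(u\le s^d),\ s<1 .
\end{cases}
\end{equation}
For the second line, put $a=k-j/2$. Monotonicity gives $\sup_uu^ap(u)\le a\int u^{a-1}p$, and $\int u^{a-1}p\le2+\int u^{k-1}p$. The total mass $kM_k\int u^{k-1}f(u)\d u$, which governs the case $j=0$, obeys the same four bounds with $j=0$.

\subsection{Proof of Proposition \ref{prop1}}

Call a quantity {\it negligible} if it is at most $\e^{-cd}(16/27)^{d/2}(\E N)^2$.

\smallskip

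\noi{\it Step 1: truncation.} Let $R:=\max_{c\in\cZ}|c|$. If $R>t$, some ball $B_c$ with $|c|=t$ is empty. Using a $(t/d)$-net of the sphere of radius $t$, we get $\P(R>t)\le(3d)^d\e^{-t^d/4}$. Also $N\le\eta(\{|x|\le2R\})^d$.

Put $\rho:=d^{3/d}=1+o(1)$. Let $E_T$ be the decreasing event that $F_T$ contains a point of norm at most $\rho$, and let $N^\circ:=\sum_{T}\I(E_T)$. Then $N=N^\circ$ when $R\le\rho$. Splitting according to $2^i\rho<R\le2^{i+1}\rho$ and applying the Cauchy--Schwarz inequality,
$$
\E(N-N^\circ)^2\le\sum_{i\ge0}\e^{C(i+1)d^2}\exp(-2^{id}d^3/8)\le\e^{-d^3/10}.
$$
It therefore suffices to bound $\E\cR(N^\circ)^2$.

\smallskip

\noi{\it Step 2: second differences.} On $E_T$, let $c(T,\eta)$ be the point of $F_T$ nearest to $0$. For $r_T,r_{T'}\le\rho$, define
$$
w(T,T'):=\sup\{\mu(B_c\cap B_{c'}):\ c\in L_T,\ c'\in L_{T'},\ |c|,|c'|\le\rho\}\ \le\ d^3 .
$$
Split $D_xD_{x'}N^\circ$ according to which of $x,x'$ belong to $T$. Each $T$ contributes $0$ or $\pm1$, and contributes only if $E_T$ holds for $\eta$. If $x\in T$ and $x'\notin T$, it contributes only if $x'\in B_{c(T,\eta)}$.

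Suppose that $T$ contains neither point and contributes. Then, after possibly exchanging $x$ and $x'$,
\begin{equation}\label{order}
x\in B_{c(T,\eta)}\quad\mbox{and}\quad x'\in B_{c'},
\end{equation}
where $c'=c(T,\eta+\delta_x)$ if $E_T$ holds for $\eta+\delta_x$, and $c'=c(T,\eta)$ otherwise. Indeed, the two points together destroy $E_T$, so one of them, say $x$, lies in $B_{c(T,\eta)}$. If $x$ alone does not destroy $E_T$, then $x'$ must lie in the new ball. If it does, the second difference is nonzero only if $x'$ alone destroys $E_T$ too.

The pairs $(x,x')$ satisfying \eqref{order} for both $T$ and $T'$ have $\mu^2$-measure at most
\begin{equation}\label{refined}
w(T,T')\,\mu(B_{c(T,\eta)}\cap B_{c(T',\eta)})\le w(T,T')^2,
\end{equation}
as one sees by integrating over $x'$ first. Thus $|D_xD_{x'}N^\circ|$ is bounded by five sums over $T$: two for \eqref{order}, two with one added point in $T$, and one with both. Square each sum and apply \eqref{chaos} and Mecke's formula. This gives
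\begin{equation}\label{reduction}
\E\cR(N^\circ)^2\le d^C\sum_{j=0}^k\int_{(j)}\P(E_T\cap E_{T'})\,w(T,T')^{(2-j)_+}.
\end{equation}
We used that inserting the points of $T\cup T'$ can only destroy these events.

\smallskip

\noi{\it Step 3: large intersections.} We have $\P(E_T\cap E_{T'})\le\sqrt{p(r_T^d)\,p(r_{T'}^d)}$. By Lemma \ref{lem:pairs} and \eqref{weights}, the $j$th term of \eqref{reduction} is at most $C^dj^{-d/2}(\E N)^2$ for $j\ge1$. So there is an absolute constant $j_0$ such that the terms $j>j_0$ are negligible.

\smallskip

\noi{\it Step 4: decoupling.} Let $j\le j_0$. For $j\ge1$, write
\begin{equation}\label{vv}
c_T=c_J+\ell v,\qquad c_{T'}=c_J+\ell'v',\qquad \ell^2=r_T^2-r_J^2,\quad \ell'^2=r_{T'}^2-r_J^2 .
\end{equation}
Given $J$ and the radii, $v$ and $v'$ are independent uniform unit vectors of $J^\perp$. For $j=0$, the directions of $c_T$ and $c_{T'}$ are independent and uniform. We claim that, apart from a negligible contribution, we may use
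\begin{equation}\label{decouple}
\P(E_T\cap E_{T'})\le Cf(r_T^d)f(r_{T'}^d),\qquad\mbox{where }S_j(f)\le\e^{o(d)}\E N .
\end{equation}
If $k\le d/\log^2d$, take $f(u)=\I(u\le d^3)$.

Let now $k>d/\log^2d$, and take $f=p$. For a small fixed $\delta>0$, call a pair {\it close} if $r_T\wedge r_{T'}<1-\delta^6$ or $|c_T-c_{T'}|<\delta$. Suppose the pair is not close. Then $E_T$ and $E_{T'}$ depend only on the points in the balls of radius $1+2\delta^3$ around $c_T$ and $c_{T'}$, respectively. The intersection $W$ of these two balls has $\mu(W)\le1$. Deleting the points in $W$ makes the two decreasing events independent, and multiplies each probability by at most $\e^{\mu(W)}$. This proves \eqref{decouple} for such pairs.

For close pairs we use the weight $\sqrt p$ as in Step 3, and obtain the following bounds, in units of $(\E N)^2$.
\begin{itemize}
\item Pairs with $r_T\wedge r_{T'}<1-\delta^6$ contribute at most $C^d(1-\delta^6)^{kd/2}$, by \eqref{weights}. This is negligible since $k\to\infty$.
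\item For $j=0$, the remaining pairs have directions at angle at most $C\delta$. They contribute at most $(C\delta)^{d-1}$.
\item For $j\ge1$, the remaining pairs satisfy $\ell\ell'|v-v'|^2\le\delta^2$. So $|v-v'|\le\sqrt\delta$, which has probability at most $(C\delta)^{(d-j-1)/2}$, or else $\ell^2\wedge\ell'^2\le\delta$. If $\ell^2\le\delta$, then $(r_J/r_T)^2\ge1-2\delta$. Now $Q_{j,d}=Q_{j,k}Q_{k,d}$ with independent factors, and $\P(Q_{k,d}^2\ge1-\delta)\to1$ by Lemma \ref{lem:radii}(ii). Hence
$$
\P(Q_{j,k}^2\ge1-2\delta)\le2\,\P(Q_{j,d}^2\ge1-3\delta)\le(C\delta)^{(d-j)/2}.
$$
By \eqref{pairs}, these pairs contribute at most $(C\delta)^{d/3}$.
\end{itemize}
The constants do not depend on $\delta$. So close pairs are negligible once $\delta$ is small enough.

\smallskip

\noi{\it Step 5: the terms $1\le j\le j_0$.} By \eqref{decouple} and Lemma \ref{lem:pairs}, the $j$th term is at most $\e^{o(d)}\beta_j^{d/2}(\E N)^2$. This is negligible for $j\ge2$. For $j=1$ we must gain a further exponential factor, and we distinguish four cases.
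\begin{itemize}
\item If $r_T\wedge r_{T'}\le0.99$, the last line of \eqref{weights} gains $0.99^{d/2}$.
\item If $r_J\ge0.9$, both ratios $r_J/r_T$ and $r_J/r_{T'}$ exceed $0.8$. Since $M_1=2^d$, \eqref{pairs} gives the negligible bound $\e^{o(d)}(5/8)^d(\E N)^2$.
\item If $\langle v,v'\rangle\ge1/2$, we gain the probability of this event, at most $(3/4)^{(d-2)/2}$.
\item Otherwise $\ell,\ell'\ge0.4$ in \eqref{vv}, so $|c_T-c_{T'}|\ge0.4$. The centres $c,c'$ in the definition of $w$ lie within $0.15$ of $c_T,c_{T'}$, so $|c-c'|\ge0.1$. As $B_c\cap B_{c'}\subset B_{(c+c')/2}$, we gain $w\le(\rho^2-0.0025)^{d/2}$.
\end{itemize}

\noi{\it Step 6: the term $j=0$.} Let $\theta$ be the angle between $c_T$ and $c_{T'}$. Define $\varphi,\varphi'$ by $\cos\varphi=r_T/\rho$ and $\cos\varphi'=r_{T'}/\rho$. A point $c\in L_T$ with $|c|\le\rho$ makes an angle at most $\varphi$ with $c_T$. Hence \eqref{overlap} gives
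$$
w\le d^3\cos^d(\psi/2),\qquad\psi:=(\theta-\varphi-\varphi')_+ .
$$
Note that $|\pi/2-\theta|+\varphi+\varphi'+\psi\ge\pi/2$. From $\cos x\le\e^{-x^2/2}$ on $[0,\pi/2]$ and the Cauchy--Schwarz inequality, for $a>0$,
\begin{equation}\label{trig}
\sin\theta\,\cos^a\varphi\,\cos^a\varphi'\,\cos^2(\psi/2)\le\exp\Big(-\frac{\pi^2}{8(3+2/a)}\Big).
\end{equation}
For $a\ge3/2$ the right side is at most $\e^{-0.28}$, while $(16/27)^{1/2}>\e^{-0.27}$.

If $k>d/\log^2d$, only pairs that are not close remain, and they have $\varphi,\varphi'\le2\delta^3$. The same argument bounds $\sin\theta\cos^2(\psi/2)$ by $\exp(-(\pi/2-4\delta^3)^2/6)\le\e^{-0.4}$. So the term is negligible.

If $k\le d/\log^2d$, the $k$-sets with $r_T\le\rho$ have total measure at most $\e^{o(d)}\E N$. Under the normalized measure, $\varphi$ has density at most $kd\cos^{kd-1}\varphi$. For $k\ge2$, \eqref{trig} with $a=k$ shows that the term is negligible.

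It remains to treat $k=1$, with $T=\{y\}$ and $T'=\{y'\}$. Here we keep the first bound in \eqref{refined}, evaluated in the configuration $\eta+\delta_y+\delta_{y'}$. If $y'\in B_{c_T}$, then $\cos\varphi'\le\cos\theta$. Such pairs contribute at most $\e^{o(d)}(\max_\theta\sin\theta\cos\theta)^{d}(\E N)^2$, which is negligible, and so do the pairs with $y\in B_{c_{T'}}$.

For the other pairs, the nearest point $c(T)$ equals $c_T$ unless $\eta$ meets $B_{c_T}$, which has probability at most $r_T^d$. Hence $\E[|c(T)|^d;E_T]\le d^C\cos^d\varphi$, and likewise for $T'$. By \eqref{overlap} and the Cauchy--Schwarz inequality, the mean of the first bound in \eqref{refined} is at most
$$
d^C(\cos\varphi\cos\varphi')^{d/2}\cos^{2d}(\psi/2).
$$
So \eqref{trig} applies with $a=3/2$. This completes the proof of Proposition \ref{prop1}. \hfill$\Box$

\section{The linear part}\label{sec:lin}

Write $G:=G_N=G_+-G_-$. Here $G_+(x)$ is the mean number of faces created by adding $x$, that is, those with $x\in T$, and $G_-(x)$ is the mean number destroyed. Both functions are radial.

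\subsection{An exact formula}

For $\mathrm{Re}\,\gamma>1$ and $\nu=(\gamma-1)/2$, define
\begin{equation}\label{psi}
\psi_\gamma(z):=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}\e^{-t-z^2/4t}\d t,\qquad P_\gamma(z):=\frac{\gamma}{\gamma-1}\psi_\gamma(z),\qquad\varrho_\gamma:=\frac{P_\gamma}{P_d}.
\end{equation}
Let $(Z_1,\dots,Z_d)$ have, under $\P^*$, the density proportional to
\begin{equation}\label{star}
\e^{-|z_1+\dots+z_d|}\prod_{i=1}^d\psi_d(z_i)\prod_{i>k}\I(z_i\ge0).
\end{equation}

\begin{lemma}\label{lem:mellin}
For $\mathrm{Re}\,\gamma>1$, put $H(\gamma):=b(\gamma)\Gamma(d+\gamma/d)\,\E N/d!$. Then
\begin{equation}\label{mellin}
\widehat G(\gamma)=-H(\gamma)\Lambda(\gamma),\qquad\Lambda(\gamma):=\sum_{i=1}^d\E^*\big(1-\varrho_\gamma(Z_i)\big),
\end{equation}
and $\widehat G_+(\gamma)=H(\gamma)\,k\,\E^*\varrho_\gamma(Z_1)$.
\end{lemma}

The proof uses the description of $\cZ$ as the polar of a Poisson polytope, as in \cite{KTZ,Kab}. Exact formulas for mean face numbers with unequal parameters, for beta distributions, are given in \cite{KS}.

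\medskip

\noi{\bf Proof.} By analytic continuation we may take $\gamma$ real. The map $x\mapsto y=2x/|x|^2$ sends $B_c$ to the half-space $\{\langle y,c\rangle>1\}$. So $\cZ$ is the polar of the convex hull $K$ of the image of $\eta$, and $N$ counts the faces of $K$ with $k$ vertices. The image of $|x|^{\gamma-d}\mu(\d x)$ is $b(\gamma)m_\gamma$, where $m_\gamma$ is rotation invariant and gives mass $h^{-\gamma}$ to a half-space at distance $h$ from $0$.

Equivalently, $m_\gamma$ is the image under $(X,\zeta)\mapsto X/\zeta$ of the standard Gaussian law of $X\in\R^d$ times the measure $A_\gamma^{-1}\zeta^{\gamma-1}\d\zeta$ on $(0,\infty)$. The normalization is
$$
A_\gamma=\frac1{\gamma\sqrt{2\pi}}\int_0^\infty\zeta^\gamma\e^{-\zeta^2/2}\d\zeta .
$$

For $S=(y_1,\dots,y_d)$ and $T\subset\{1,\dots,d\}$, let $C_T:=\{s\in\R^d:s_i\ge0\mbox{ for }i\notin T\}$. Let $\alpha_T(S)$ be the solid angle, normalized to total $1$, of the cone $\{\sum s_iy_i:s\in C_T\}$. Since $0$ is interior to $K$, the cones of the facets containing a given face tile $\R^d$. Therefore
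\begin{equation}\label{tiling}
N=\sum_{S\ {\rm facet\ of}\ K}\ \sum_{|T|=k}\alpha_T(S),
\end{equation}
and each face counted by $N$ receives total weight one.

Let $h=h(S)$ be the distance from $0$ to the affine hull of $S$. We claim that, for $\gamma_i>1$, $\bar\gamma=\sum\gamma_i$ and $f\ge0$,
\begin{equation}\label{claim}
\int\alpha_T(S)f(h)\prod_im_{\gamma_i}(\d y_i)=\int_0^\infty f(h)\,\bar\gamma h^{-\bar\gamma-1}\d h\ \int_{C_T}\e^{-|\sum z_i|}\prod_iP_{\gamma_i}(z_i)\,\d z .
\end{equation}
By homogeneity it suffices to take $f=\I(h>1)$.

Fix the $\zeta_i$, let $y_i=X_i/\zeta_i$, and expand an independent standard Gaussian vector as $\xi=\sum s_iy_i$. Write $y_i=he+w_i$, with $e$ a unit vector and $w_i\in e^\perp$, and let $W$ be the $d\times(d-1)$ matrix with rows $w_i$. The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} gives $\d y=|\det(\mathbf1,W)|\,\d W\d e\,\d h$, where $\mathbf 1$ is the column of ones. Also $\d\xi=h|\det(\mathbf1,W)|\,\d s$. So $(e,h,W,s)$ has density proportional to
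$$
h\det(\mathbf1,W)^2\exp\big(-\tfrac12qh^2-\tfrac12\mathrm{tr}(W^\top\Sigma W)\big),\qquad\Sigma:=\mathrm{diag}(\zeta_i^2)+ss^\top,\quad q:=\mathbf1^\top\Sigma\mathbf1 .
$$
The columns of $W$ are Gaussian with precision matrix $\Sigma$. Integration over $W$ therefore leaves a constant times $qh\,\e^{-qh^2/2}(\det\Sigma)^{-(d+1)/2}$.

It follows that $(s_i/\zeta_i)_i$ is a standard Cauchy vector. We represent it as $g/g_0$, with $g\in\R^d$ and $g_0\in\R$ independent and standard Gaussian, and $g_0$ replaced by its absolute value. Moreover $\P(h>1\mid s)=\e^{-q/2}$, with $q=|\zeta|^2+\langle g,\zeta\rangle^2/g_0^2$. Since $\E\e^{-z^2/2g_0^2}=\e^{-|z|}$,
$$
\E[\alpha_T(S);h>1]=\e^{-|\zeta|^2/2}\,\E\big[\e^{-|\langle g,\zeta\rangle|};\,g\in C_T\big].
$$
Integrating over the $\zeta_i$ gives \eqref{claim}, because $z_i=g_i\zeta_i$ acquires the density
$$
\frac1{A_{\gamma_i}\sqrt{2\pi}}\int_0^\infty\zeta^{\gamma_i-2}\e^{-\zeta^2/2-z_i^2/2\zeta^2}\d\zeta=P_{\gamma_i}(z_i).
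$$

Let $\alpha=\sum_{|T|=k}\alpha_T$. By \eqref{tiling} and Mecke's formula, $d!\,\E N=\int\alpha\,\e^{-h^{-d}}\d m_d^d$. An added point either is a vertex of a new facet or lies beyond an old one, so
$$
\frac{d!\,\widehat G(\gamma)}{b(\gamma)}=d\int\alpha\,\e^{-h^{-d}}\d(m_\gamma\otimes m_d^{d-1})-\int\alpha\,h^{-\gamma}\e^{-h^{-d}}\d m_d^d .
$$
Apply \eqref{claim}. The $h$-integral equals $d!$ in the formula for $\E N$. In the last display the two $h$-integrals equal $\Gamma(d+\gamma/d)$ and $d\,\Gamma(d+\gamma/d)$. This gives \eqref{mellin}. For $\widehat G_+$, keep only the first integral and only the sets $T$ containing the added point. \hfill$\Box$

\subsection{Estimates of $\Lambda$}

Let $\gamma$ be real. Then $\psi_\gamma$ is even, decreasing on $[0,\infty)$, and a multiple of $|z|^\nu K_\nu(|z|)$, where $K_\nu$ is the modified Bessel function. It is proportional to the density of the difference of two independent $\mathrm{Gamma}(\gamma/2)$ variables, so it is log-concave for $\gamma\ge2$. We use the following bounds \cite{Seg}, valid for $\nu\ge1$ and $z>0$:
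\begin{equation}\label{segura}
\frac{z}{\nu-\frac12+\sqrt{(\nu-\frac12)^2+z^2}}\le-\frac{\psi_\gamma'(z)}{\psi_\gamma(z)}=\frac{K_{\nu-1}(z)}{K_\nu(z)}\le\frac{z}{\nu-1+\sqrt{(\nu-1)^2+z^2}} .
\end{equation}
They imply that $U:=\psi_{d/2}/\psi_d$ decreases on $[0,\infty)$, with $1-U(z)\le Cz^2/d$, and that
\begin{equation}\label{U}
-\log\psi_d(z)\sim-\log U(z)\sim z^2/(2d)\qquad\mbox{for }z=o(d).
\end{equation}

For complex $\gamma$ with $\mathrm{Re}\,\nu\ge1$, turn the path of integration in \eqref{psi} to the ray of argument $\omega:=\arg\nu$. Stirling's formula then gives
\begin{equation}\label{rotate}
|\psi_\gamma(z)|\le C(\cos\omega)^{-1/2}\,\psi_{\mathrm{Re}\,\gamma}(z\cos\omega).
\end{equation}

\begin{lemma}\label{lem:Lambda}
There is $\varepsilon>0$ such that, uniformly in $k$:

\noi(i) $\Lambda(d/2)\sim k\,\lambda(k/d)$;

\noi(ii) $|\Lambda(\gamma)|\le Ck$ for $|\gamma-d/2|\le2\varepsilon d$;

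\noi(iii) $\E^*[1/\psi_d(Z_d)]\le d^C$ if $k<d$.
\end{lemma}

\noi{\bf Proof.} {\it Step 1: exponential tilting.} For $0\le\theta<1$, let the $Z_i$ be independent under $\P_\theta$, with density proportional to $\e^{-\theta z}\psi_d(z)$, on $\R$ for $i\le k$ and on $[0,\infty)$ for $i>k$. For $i\le k$, the mean is $-d\theta/(1-\theta^2)$ and the variance is $d(1+\theta^2)/(1-\theta^2)^2$. For $i>k$, the mean is at most $1/\theta$. By \eqref{U} and log-concavity, this mean and the standard deviation are both of order $\theta^{-1}\wedge\sqrt d$.

Choose $\theta$ so that $Z:=\sum Z_i$ is centred:
\begin{equation}\label{tilt}
kd\theta/(1-\theta^2)=(d-k)\,\E_\theta Z_d .
\end{equation}
Then $\theta^2\le1/(k+1)$ and $\theta^{-1}\wedge\sqrt d\asymp\sqrt k$. If $k<d$, then $\theta\ge cd^{-3/2}$. Both $Z$ and each $Z-Z_i$ have variance of order $kd$.

By \eqref{star}, $\P^*$ is $\P_\theta$ weighted by $\phi(Z):=\e^{-|Z|+\theta Z}\le\e^{-|Z|/4}$. So the marginal density of $Z_i$ under $\P^*$, relative to that under $\P_\theta$, is
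\begin{equation}\label{ratio}
z\mapsto\E_\theta\,\phi(z+Z-Z_i)\big/\E_\theta\,\phi(Z).
\end{equation}
The laws of $Z$ and $Z-Z_i$ are log-concave. A log-concave density with standard deviation $s$ is at most $1/s$. Within distance $cs$ of its mean it is at least $c/s$, and hence Lipschitz with constant $C/s^2$; see \cite[Section 5]{LV}. It follows that \eqref{ratio} is bounded by $C$. It also tends to $1$ in $\P_\theta$-probability whenever $\Var Z_i=o(kd)$. This holds always for $i>k$, and for $i\le k$ if $k\to\infty$. In particular,
\begin{equation}\label{Zd}
\E^*Z_d^2\le Ck\qquad\mbox{and}\qquad\E^*[1/\psi_d(Z_d)]\le C/\theta\qquad(k<d),
\end{equation}
which proves (iii).

\smallskip

{\it Step 2: proof of (i).} Since $\varrho_{d/2}=\frac{d-1}{d-2}U$,
$$
\Lambda(d/2)=\frac{d-1}{d-2}\sum_{i=1}^d\E^*(1-U(Z_i))-\frac d{d-2}.
$$
Passing to a subsequence, assume that $k/d$ converges.

If $k/d\to0$, then $\theta\sqrt d\to\infty$. So $\theta Z_d$ converges, with all moments, to a standard exponential variable. Equation \eqref{tilt} gives $\theta^2(k+1)\to1$. By \eqref{U}, the indices $i>k$ contribute $(1+o(1))(k+1)$ to the sum. For $i\le k$ we have $|Z_i|/\sqrt d\to\infty$ in probability, so these indices contribute $(1+o(1))k$. Hence $\Lambda(d/2)\sim2k$.

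If $k/d\to x\in(0,1]$, we may assume $\theta\sqrt d\to\vartheta<\infty$. Then $Z_i/\sqrt d$ converges to $Y\sim N(-\vartheta,1)$ for $i\le k$, and to $Y$ conditioned on $Y\ge0$ for $i>k$. Equation \eqref{tilt} becomes $x\vartheta=(1-x)\E(Y\mid Y\ge0)$, that is, $x=\kappa(\vartheta)$. Direct integration gives
$$
\E\e^{-Y^2/2}=\e^{-\vartheta^2/4}/\sqrt2,\qquad(1-x)\,\E(\e^{-Y^2/2}\mid Y\ge0)=1-\kappa(\vartheta/\sqrt2).
$$
Therefore $\Lambda(d/2)/d\to x\lambda(x)$, by \eqref{lambda}.

\smallskip

{\it Step 3: proof of (ii).} We first show that $|\psi_\gamma|\le C\psi_d$ on the disc, if $\varepsilon$ is small. For $|z|\le d$ this follows from \eqref{rotate}, since $\cos\omega\ge1-C\varepsilon^2$ and \eqref{segura} gives $\psi_{\mathrm{Re}\,\gamma}(z\cos\omega)\le\psi_d(z)$. For $|z|\ge d$, \eqref{psi} and \eqref{segura} give
$$
|\psi_\gamma(z)|\le\frac{\Gamma(\mathrm{Re}\,\nu)}{|\Gamma(\nu)|}\,\psi_{\mathrm{Re}\,\gamma}(z)\le\e^{C\varepsilon^2d-cd}\,\psi_d(z).
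$$
Next, $\psi_\gamma'(z)=-z\psi_{\gamma-2}(z)/(2\nu-2)$, so \eqref{rotate} gives $|1-\psi_\gamma(z)|\le Cz^2/d$. Together these bounds yield
$$
|1-\varrho_\gamma(z)|\le C\big(d^{-1}+1\wedge(z^2/d)\big).
$$
Sum over $i$, using the bound $1$ for $i\le k$ and \eqref{Zd} for $i>k$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop2}}

Let $\gamma=d/2+\i y$. By \eqref{planch} and $\sigma_d^2\asymp b_0^2/\sqrt d$, we must show that
\begin{equation}\label{goal}
\int_\R\big|\widehat G(\gamma)/\E N-a_{k,d}\widehat G_V(\gamma)\big|^2\d y=o\big(a_{k,d}^2\,b_0^2\sqrt d\big).
\end{equation}

\noi{\it Step 1: low frequencies.} By \eqref{GV} and \eqref{mellin}, $\widehat G/\E N=a(\gamma)\widehat G_V$, where
$$
a(\gamma):=\frac{\Lambda(\gamma)\,\Gamma(d+\gamma/d)}{d!\,\Gamma(1+\gamma/d)}.
$$
Lemma \ref{lem:Lambda}(i) gives $a(d/2)\sim a_{k,d}$. By Lemma \ref{lem:Lambda}(ii) and Cauchy's estimate, $|\Lambda'(\gamma)|\le Ck/d$ for $|y|\le\varepsilon d$. In this range, therefore,
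$$
|a(\gamma)-a(d/2)|\le Ca_{k,d}\,|y|\,(\log d)/d .
$$
With \eqref{bdecay}, this proves \eqref{goal} for the integral over $|y|\le\varepsilon d$.

For $|y|>\varepsilon d$, we show that each of $\widehat G_V$, $\widehat G_-/\E N$ and $\widehat G_+/\E N$ has squared integral $O(d^{-n}b_0^2)$, for every fixed $n$. For $\widehat G_V$ this is immediate from \eqref{bdecay}.

\smallskip

\noi{\it Step 2: destroyed faces.} By Lemma \ref{lem:mellin},
$$
\widehat G_-(\gamma)=H(\gamma)\big(d-(d-k)\E^*\varrho_\gamma(Z_d)\big).
$$
By \eqref{rotate}, $|\varrho_\gamma(z)|\le C(1+|y|)^{1/2}/\psi_d(z)$. Lemma \ref{lem:Lambda}(iii) then gives
$$
|\widehat G_-(\gamma)|\le d^C(1+|y|)^{1/2}\,|b(\gamma)|\,\E N ,
$$
and \eqref{bdecay} applies again.

\smallskip

\noi{\it Step 3: created faces.} Since $|x_1|=2r_1$, Lemmas \ref{lem:p} and \ref{lem:radii}(i) give
$$
\widehat G_+(\gamma)=k\,\E N\ \E(2r)^{\gamma-d}\prod_{j<k}\E\tau_j^{d-\gamma},
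$$
where $r$ has density proportional to $r^{kd-1}p(r^d)$. So $\widehat G_+(\gamma)/\widehat G_+(d/2)$ is a product of characteristic functions in $y$. The factor coming from $r$ belongs to a density proportional to $\e^{(k-1/2)dt}p(\e^{dt})$. As $p$ is nonincreasing, this density is at most $kd$. The squared integral of this factor is therefore at most $2\pi kd$.

If $k=1$, then $\P(r^d\le u)\le u$ by \eqref{EN}, so $\widehat G_+(d/2)\le C2^{-d/2}\E N$. This is exponentially smaller than $b_0\E N$, and we are done.

If $k\ge2$, Lemma \ref{lem:mellin} gives $\widehat G_+(d/2)\le Ckb_0\E N$. It suffices to show that the factor coming from $\tau_1$ is $O(d^{-n})$ for $|y|>\varepsilon d$. Let $\theta_0,\theta_1,\theta_2$ be the angles of the triangle $0,x_1,x_2$, with $\theta_2$ at $x_2$. Then $\tau_1=1/\sin\theta_2$. By polar coordinates and the law of sines, the angles have density proportional to $(\sin\theta_0\sin\theta_1\sin\theta_2)^{d-1}$. So this factor is the mean of $(\sin\theta_2)^{\i y}$ under the density proportional to
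$$
(\sin\theta_0\sin\theta_1)^{d-1}(\sin\theta_2)^{d/2-1},\qquad\theta_0+\theta_1+\theta_2=\pi .
$$
The function $\sin\theta_0\sin\theta_1\sqrt{\sin\theta_2}$ has a unique, nondegenerate maximum, at which $\tan^2(\theta_2/2)=1/5$. In particular $\theta_2<\pi/2$ there, so the phase $\log\sin\theta_2$ is not stationary.

Insert a smooth cutoff supported in a small fixed neighbourhood of this point. The discarded mass is at most $\e^{-cd}$. The derivatives of order $n$ of the remaining density have $L^1$ norm $O(d^{n/2})$. After $n$ integrations by parts in $\theta_2$, the factor is $O((\sqrt d/|y|)^n)+O(\e^{-cd})$. Since $n$ is arbitrary, this proves \eqref{goal} and Proposition \ref{prop2}. \hfill$\Box$

\end{document}
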